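# Sharp variance of the quantum Fisher kernel and absence of vanishing similarity for arbitrary initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Fisher kernel was proposed as a remedy for the vanishing similarity issue, in which a quantum kernel concentrates exponentially as qubits are added. Its known guarantee is a lower bound on the variance of one term, for restricted initial states and statistically independent circuits. Here we determine this variance. For the alternating layered ansatz with a pure product initial state, we obtain the exact decay rate in depth, the polynomial correction and the leading constant, uniformly in the number of qubits. For two-qubit blocks the factor per layer is $324/625$, whereas the earlier bound gives $64/625$. We also identify the worst initial state, for which the factor is $256/625$. We then prove that these values remain lower bounds, up to an explicit factor, for data re-uploading circuits with shared parameters and an arbitrary data distribution. Finally, for non-degenerate encodings, the complete $n$-qubit kernel, including the inverse Fisher information matrix, has variance $\Omega(n)$ with probability $1-e^{-\Omega(n)}$. This holds for every initial state, every circuit geometry and every depth of at least two.

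## Introduction

Quantum kernel methods learn from data by comparing the quantum states into which the data are embedded [1,2]. A finite number of measurements reveals something only if the quantum kernel (QK) varies appreciably between data pairs. For many embeddings, the variance of the fidelity-based QK is exponentially small in the number of qubits $n$ [3–6]. This is called exponential concentration, or the vanishing similarity issue.

To avoid it, Suzuki, Kawaguchi and Yamamoto [6] introduced a quantum version of the Fisher kernel [7], built from anti-symmetric logarithmic derivatives (ALDQFK). Suppose that the parameter $\theta_i$ enters a circuit $U(x,\theta)$ through a rotation generated by a Pauli operator $B_i$, and let $U_{1:i}$ be the circuit up to that gate. With $p$ parameters and initial state $\rho_0$, the simplified ALDQFK is

$$
k=\sum_{i=1}^p k_i,\qquad k_i(x,x')=\tfrac12\mathrm{Tr}\big[\rho_0\{\tilde B_{x,i},\tilde B_{x',i}\}\big],\qquad \tilde B_{x,i}=U_{1:i}^\dagger(x,\theta)B_iU_{1:i}(x,\theta).\tag{1}
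$$

Their main theorem treats the alternating layered ansatz (ALA) [8] whose $m$-qubit blocks are 2-designs. For a pure product state $\rho_0$ and a parameter in layer $d$, it gives

$$
\mathrm{Var}[k_i]\ge\frac{D^{2d}(D^d-1)}{2(D^2-1)^2(D+1)^{4(d-1)}},\qquad D=2^m.\tag{2}
$$

This bound does not depend on $n$, but it leaves four gaps. There is no matching upper bound. Its extension to other initial states requires purity inequalities that can fail. Its proof averages separately over $U(x,\theta)$ and $U(x',\theta)$, although the two circuits share $\theta$. Lastly, it concerns a single term, with the Fisher information matrix and the centering of the scores removed.

Later work has addressed related quantities. Suzuki and Li [9] bounded the variance of the projected QK for independent ALAs and found that entanglement in the initial state can destroy it. Kairon, Jäger and Krems [10] related kernel concentration to barren plateaus. Mele et al. [11] proved inverse-polynomial fluctuations for out-of-time-order correlators, which involve one random circuit rather than a pair of data points. To our knowledge, Eq. (2) has remained the best guarantee for the ALDQFK.

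In this work, we address all four gaps. For independent circuits, we find the true depth dependence of the variance and show how the entropy of $\rho_0$ changes it (Theorem 1). We then transfer the lower bounds to data re-uploading circuits [12] with shared parameters, and we bound the variance of the unsimplified kernel (Theorem 2).

Our starting tools are known: the Markov chain on Pauli strings [13] and the domain-wall description of second moments [14–16], which Napp [17] applied to barren plateaus. The new steps are the sharp evaluation of the overlap between two evolved operators, a comparison between shared and independent circuits, and a monogamy argument that controls the inverse Fisher matrix.

## Results

### Motivating examples

Three small examples illustrate the gaps. First, take $m=d=2$ and a pure product state. Equation (2) gives $128/9375$, while Proposition 1 below gives the exact value $383/9375$. The ratio grows exponentially with $d$.

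Second, the extension in the supplement of Ref. [6] assumes that the purity of a union of two regions is at least the product of their purities. On two 16-dimensional registers, consider the uniform mixture of the states $|0,j\rangle$ and $|j,0\rangle$ with $1\le j\le15$. Its purity is $1/30$, which is smaller than the product $(4/15)^2$.

Third, let the blocks be Haar random in $\theta$ and independent of the data. Both circuits then consist of 2-designs, but $k_i\equiv1$. Any theorem for shared parameters must therefore involve the sensitivity of the circuit to the data.

### Kernels and circuit settings

A *layout* on $n=m\kappa$ qubits consists of $L$ layers, each of which partitions the qubits into $\kappa\ge2$ blocks of $m$ qubits. For the ALA, $m$ is even and the qubits form a ring of $2\kappa$ sites of dimension $q=2^{m/2}$. Its layers alternate between the two pairings of neighboring sites. The light cone of a parameter in layer $d$ then covers $\min(d,\kappa)$ blocks of the first layer. We write

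$$
t=d-1,\qquad a=\frac{q}{q^2+1},\qquad c=\frac{D}{D^2-1}.
$$

The block size $m$ is fixed in all asymptotic statements.

We keep the *design assumption* of Ref. [6]. Distinct blocks are independent, each block is a unitary 2-design, and so is the part of a block up to the gate containing $\theta_i$. We consider two settings.

**Setting I (independent circuits).** The circuits for $x$ and $x'$ are independent, identically distributed, and satisfy the design assumption. This is the setting of Eq. (2). We denote the variance of $k_i$ in this setting by $\sigma_i^2(\rho_0)$.

**Setting II (shared parameters).** The circuit is

$$
U(x,\theta)=V_L(\theta)E_L(x)\cdots V_1(\theta)E_1(x),\qquad E_l(x)=\bigotimes_{j=1}^n e_{j,l}(x).
$$

The layers $V_l$ satisfy the design assumption and are common to all data points. The single-qubit gates $e_{j,l}$ are arbitrary measurable functions of $x$. The points $x,x'$ are drawn independently of each other and of $\theta$ from one arbitrary distribution.

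For Hermitian operators, define the positive semidefinite forms

$$
g(A,A')=\tfrac12\mathrm{Tr}[\rho_0\{A,A'\}],\qquad g^c(A,A')=g(A,A')-\mathrm{Tr}[\rho_0A]\,\mathrm{Tr}[\rho_0A'].
$$

The unsimplified ALDQFK is

$$
k_F(x,x')=\sum_{i,j}(F^+)_{ij}\,g^c(\tilde B_{x,i},\tilde B_{x',j}),\qquad F_{ij}=\mathbb E_x\,g^c(\tilde B_{x,i},\tilde B_{x,j}).\tag{3}
$$

As in the classical case, we average the Fisher matrix over the data. The symbol $F^+$ denotes its inverse, or its pseudoinverse if it is singular.

### Exact variance for independent circuits

For a set $h$ of first-layer blocks, let $|h|$ be the number of blocks and let $\Pi(h)$ be the purity of $\rho_0$ restricted to $h$, with $\Pi(\emptyset)=1$. The following result is proved in Section II of the Supplementary Information (SI).

**Proposition 1.** *Consider Setting I with an arbitrary state $\rho_0$, and let $\theta_i$ lie in layer $d=t+1$.*

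*(1) For any layout, $\mathbb E\,k_i=0$. There is a probability distribution $w_i$ on Pauli strings, independent of $\rho_0$, such that*

$$
\sigma_i^2(\rho_0)=\sum_{P,Q}w_i(P)w_i(Q)g(P,Q)^2\ \ge\ \sum_Pw_i(P)^2\ \ge\ \frac1{D^2-1}\Big(\frac3{D^2-1}\Big)^{2t}.\tag{4}
$$

*If each block has at most $\nu$ parameters, then $\sum_i\sigma_i^2\le\mathrm{Var}[k]\le\nu\sum_i\sigma_i^2$.*

*(2) For the ALA with $d\le\kappa$, label the first-layer blocks of the light cone by $0,\dots,t$. Then*

$$
\sigma_i^2(\rho_0)=c^2\sum_{h,h'}\tau_h\tau_{h'}G(h,h'),\qquad \tau_{[u,v]}=a^{2t}\left[\binom tu\binom tv-\binom t{u-1}\binom t{v+1}\right],\tag{5}
$$

*where $h,h'$ range over the intervals $[u,v]$ with $0\le u\le v\le t$, and*

$$
G(h,h')=\frac{\Pi(h\triangle h')+D^{|h\cap h'|}\Pi(h\cup h')}2-\frac{\Pi(h)}{D^{|h'|}}-\frac{\Pi(h')}{D^{|h|}}+\frac1{D^{|h|+|h'|}}\ \ge0.\tag{6}
$$

An expansion in purities already appears in Ref. [6], with most coefficients left unevaluated. The important addition is that $G\ge0$ for every state, so no purity inequality is needed. Equation (2) is part of the single term $h=h'=[0,t]$.

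### Main results

The decay rates belong to the family

$$
\lambda_s=\left(\frac{q^{(1-s)/2}+q^{-(1-s)/2}}{q+q^{-1}}\right)^4,\qquad 0\le s\le1,
$$

which is strictly decreasing in $s$. Let $\rho_{\rm prod}$ be any product of single-qubit pure states, and let $\rho_{\rm mix}=I/2^n$. We also need the variance for a pure state and global 2-designs, computed in Ref. [6]:

$$
\sigma_H^2=\frac{4^n+2^{n+1}-2}{2(4^n-1)(2^n+1)}\ \ge\ 2^{-n-1}.
$$

Our first theorem is proved in SI Sec. III.

**Theorem 1.** *Consider the ALA in Setting I, and let $\theta_i$ lie in layer $d=t+1$.*

*(1) For all $n$ and $d$,*

$$
\sigma_i^2(\rho_{\rm prod})\ge\frac{D}{(D+1)^2}\,\frac{\lambda_0^{\,t}}{d(d+1)}.\tag{7}
$$

*Moreover, as $t\to\infty$, uniformly in $n$,*

$$
\sigma_i^2(\rho_{\rm prod})=(1+o(1))\left(A_q\frac{\lambda_0^{\,t}}t+\sigma_H^2\right),\qquad A_q=\frac{q(q+1)^4}{8\pi(q-1)^2(q^2+1)^2}.\tag{8}
$$

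*(2) Every state $\rho_0$ satisfies*

$$
\sigma_i^2(\rho_{\rm mix})\le\sigma_i^2(\rho_0)\le\Big(\frac D{D-1}\Big)^2\sigma_i^2(\rho_{\rm prod}).\tag{9}
$$

*If $d\le\kappa$, then $\mu_t\le\sigma_i^2(\rho_{\rm mix})\le3\mu_t$, where*

$$
\mu_t=\frac{a^{4t}}{D^2-1}\,\frac{2t+1}{(t+1)^2}\binom{2t}t^2\sim\frac{2}{\pi(D^2-1)}\,\frac{\lambda_1^{\,t}}{t^2}.\tag{10}
$$

*(3) Let $d\le\kappa$ and $0\le s<1$. Suppose that $K^{-1}D^{-s|h|}\le\Pi(h)\le KD^{-s|h|}$ for every interval $h$ in the light cone. Then $\sigma_i^2(\rho_0)=\Theta(\lambda_s^{\,t}/d)$, with constants depending only on $m$, $s$ and $K$.*

The rate $\lambda_0$ exceeds the rate in Eq. (2) by the factor $(1+1/q)^4$, and Eq. (8) shows that it cannot be improved. For $m=2$, the factors per layer compare as follows.

| Initial state | Lower bound of Ref. [6] | Theorem 1 (sharp) |
|---|---|---|
| Pure product | $64/625$ | $324/625$ |
| Worst case | $4/625$, assuming the purity inequalities | $256/625$, for all states |

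Equation (8) also gives the crossover from the ALA to global 2-designs, which Ref. [6] treated as separate cases. In part (3), $s$ is the Rényi-2 entropy per qubit. The case $s=0$ includes the GHZ state and matrix product states of bounded bond dimension. Equation (7) holds on an open chain as well, at every position.

Suppose now that each block has between one and $\nu$ parameters, with $\nu$ fixed. Proposition 1 and Theorem 1 give $\mathrm{Var}[k]=\Theta(n)$ for every state and every $L\le2^n$. The layers deeper than $d_0$ contribute a fraction $O(\lambda_0^{d_0}+L2^{-n})$ of this variance.

We next turn to Setting II, where the relevant variance is over the data at fixed $\theta$. We bound the smaller quantity

$$
\mathcal I[k]=\mathbb E_{x,x'}\Big[\big(k-\mathbb E_xk-\mathbb E_{x'}k+\mathbb E_{x,x'}k\big)^2\Big]\le\mathrm{Var}_{x,x'}[k].
$$

It discards contributions of the form $\varphi(x)+\varphi(x')$, which do not compare the two points. We measure the sensitivity of the encoding by

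$$
f_{j,l}(x,x')=\frac{|\mathrm{Tr}[e_{j,l}(x)^\dagger e_{j,l}(x')]|^2-1}3,\qquad \eta_d=\max_{j,\ 2\le l\le d}\mathbb E_{x,x'}|f_{j,l}|^{d-1}\quad(d\ge2),
$$

and we set $\eta_1=1$. Since $-1/3\le f_{j,l}\le1$, we have $\eta_d<1$ for $d\ge2$ unless one of these gates is almost surely constant up to a phase. The next theorem is proved in SI Sec. IV.

**Theorem 2.** *Consider Setting II with any layout, any state $\rho_0$ and any data distribution.*

*(1) If $\theta_i$ lies in layer $d_i$, then*

$$
\mathbb E_\theta\,\mathcal I[k_i]\ge(1-\eta_{d_i})^2\sigma_i^2(\rho_0),\qquad \mathbb E_\theta\,\mathcal I[k]\ge\sum_i(1-\eta_{d_i})^2\sigma_i^2(\rho_0).\tag{11}
$$

*(2) Let $L\ge2$, and let each block of the second layer contain a parameter. With probability at least $1-e^{-\gamma n/4}$ over $\theta$,*

$$
\mathcal I[k]\ge\gamma n\quad\text{and}\quad\mathcal I[k_F]\ge\gamma n,\qquad \gamma=\frac{9(1-\eta_2)^2}{64\,m^3(D^2-1)^4}.\tag{12}
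$$

For example, let $e_{j,l}$ be a Pauli rotation by the angle $x_j$. Then $f_{j,l}=(1+2\cos(x_j-x_j'))/3$. Uniform marginals give $\eta_2\le3^{-1/2}$, and uniformly bounded marginal densities give $\eta_d=O(d^{-1/2})$. The features may be arbitrarily correlated with one another. Hence the right-hand side of Eq. (8), including its leading constant, is also a lower bound on $\mathbb E_\theta\mathrm{Var}_{x,x'}[k_i]$ for these re-uploading circuits.

Since $k(x,x)=p$ and $\mathbb E_xk_F(x,x)=\operatorname{rank}F\le p$, it is natural to divide both kernels by $p$. The normalized variance is at least $\gamma n/p^2$. This is inverse polynomial for circuits of polynomial size when $\eta_2$ is bounded away from one. Only the first two layers enter the proof of part (2), so the later parameters may take arbitrary values, including trained ones.

The order $n$ in Eq. (12) is optimal for $k$. Indeed, suppose that $L$ and $\nu$ are fixed and that different qubits receive independent features. Then $|k_i|\le1$, and each $k_i$ is independent of all but $O(1)$ other terms, so $\mathrm{Var}_{x,x'}[k]=O(n)$.

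### Comparison of the ALDQFK and the projected QK

The linear projected QK [3] is built from products of the form $\mathrm{Tr}[\rho_0\tilde B_{x,i}]\,\mathrm{Tr}[\rho_0\tilde B_{x',i}]$. For the ALA in Setting I with $d\le\kappa$, Eq. (S7) shows that such a product has variance

$$
c^2\Big(\sum_h\tau_h\big(\Pi(h)-D^{-|h|}\big)\Big)^2\le c^2\lambda_1^{\,t}.
$$

It vanishes when $\rho_0$ is maximally mixed on the light cone, in agreement with Ref. [9]. Thus no initial state gives this product a better rate than $\lambda_1$. The ALDQFK attains $\lambda_1$ on its worst state and the strictly larger rate $\lambda_0$ on product states.

## Conclusion

We have determined how the variance of the ALDQFK depends on depth and on the initial state for independent ALAs. We have also shown that the kernel avoids vanishing similarity with shared parameters, re-uploaded data and the inverse Fisher matrix, for every initial state.

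Our results still assume exact local 2-designs and noiseless gates. In Setting II we prove no matching upper bound in depth, and the constant $\gamma$ is small and not optimized. Moreover, Eq. (12) comes from shallow terms, so it does not imply a quantum advantage; see Ref. [18] on this distinction. It remains open whether correlations in the data can make the deep terms both large and classically hard to estimate.

---

# Supplementary Information

## I. Preliminaries

### A. Averages over 2-designs

Let $\mathcal P_h$ be the Pauli strings on a region $h$, and let $\mathcal P_h^*$ exclude the identity. For a set $h$ of blocks, the swap of two copies of $h$ is $\mathbb S_h=D^{-|h|}\sum_{P\in\mathcal P_h}P\otimes P$. Define

$$
T_h=\mathbb S_h-D^{-|h|}I=D^{-|h|}\sum_{P\in\mathcal P^*_h}P\otimes P,\qquad T_\emptyset=0.
$$

The following formulas are standard [13,14].

**Lemma 1.** *Let $W$ be a 2-design on one block, with swap operator $\mathbb S$. For Pauli strings $P,Q$ on the block that are not both the identity,*

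$$
\mathbb E[W^\dagger PW\otimes W^\dagger QW]=\frac{\delta_{PQ}}{D^2-1}\sum_{R\ne I}R\otimes R.
$$

*The same average maps the swap of half of the block to $a(I+\mathbb S)$.*

*Proof.* The average is the Hilbert–Schmidt projection onto the span of $I$ and $\mathbb S$. This span has the orthogonal basis $I$, $\sum_{R\ne I}R\otimes R$, which gives the first formula. Consequently, the half swap is mapped to

$$
q^{-1}\Big[I+\frac{q^2-1}{q^4-1}(q^2\mathbb S-I)\Big]=a(I+\mathbb S).\qquad\square
$$

### B. Positive semidefinite kernels

Call $k$ positive semidefinite (PSD) if $k(x,x')=(\phi(x),\phi(x'))$ almost surely, for a bounded map $\phi$ into a real Euclidean space. The next lemma is familiar from centered kernel alignment [19]. Nonnegativity of covariances was also used for the projected QK in Ref. [9].

**Lemma 2.** *For PSD kernels $k$ and $k'$,*

$$
\mathbb E[kk']\ge0,\qquad \mathcal I[k]=\|\mathrm{Cov}_x\,\phi\|_2^2,\qquad \mathcal I[k+k']\ge\mathcal I[k]+\mathcal I[k'].
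$$

*Proof.* Independence of $x$ and $x'$ gives $\mathbb E[kk']=\|\mathbb E_x\,\phi(x)\otimes\phi'(x)\|^2$. The centering in $\mathcal I$ is linear in the kernel and replaces $\phi$ by $\phi-\mathbb E\phi$. The same identity for the centered maps gives the other two claims. $\square$

Fix a purification $\psi$ of $\rho_0$, and regard its Hilbert space as a real space with $(\phi,\phi')=\mathrm{Re}\langle\phi|\phi'\rangle$. Then $g(A,A')=(A\psi,A'\psi)$. The next lemma expresses that two disjoint systems cannot both predict complementary observables of one qubit, in the spirit of Ref. [20].

**Lemma 3.** *Take any $M$ distinct qubits, labeled $1,\dots,M$. There are a set $\mathcal J$ of at least $M/2$ labels, operators $P_i\in\{X_i,Y_i\}$, and orthonormal vectors $\zeta_i$ for $i\in\mathcal J$, such that $(\zeta_i,\psi)=0$ and $(\zeta_i,P_i\psi)\ge1/2$.*

*Proof.* Let $\mathcal L_i$ be the real space of vectors $A\psi$ with $A$ Hermitian and supported on qubits $1,\dots,i-1$. Define $\mathcal R_i$ in the same way for qubits $i+1,\dots,M$. Both spaces contain $\psi$. Take the orthogonal decompositions

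$$
X_i\psi=A\psi+r_i,\qquad Y_i\psi=A'\psi+r_i',
$$

with $A\psi\in\mathcal L_i$, $r_i\perp\mathcal L_i$, $A'\psi\in\mathcal R_i$ and $r_i'\perp\mathcal R_i$. In particular, $\|A\psi\|\le1$. Since $XZY=-\mathrm iI$,

$$
-\mathrm i=\langle\psi|AZ_iA'|\psi\rangle+\langle r_i|Z_i|Y_i\psi\rangle+\langle A\psi|Z_i|r_i'\rangle.
$$

The first term on the right is real, because its three Hermitian factors commute. Taking imaginary parts gives $\|r_i\|+\|r_i'\|\ge1$.

By symmetry, we may suppose that $\|r_i\|\ge1/2$ for at least $M/2$ labels. We have $r_i\in\mathcal L_{i+1}$ and $r_i\perp\mathcal L_i$, so the $r_i$ are orthogonal to each other and to $\psi$. Set $P_i=X_i$ and $\zeta_i=r_i/\|r_i\|$. Then $(\zeta_i,X_i\psi)=\|r_i\|\ge1/2$. $\square$

### C. Lattice paths

A *path* is a sequence $\omega=(u_r,v_r)_{r=0}^t$ that starts at $(0,0)$ and has increments in $\{0,1\}^2$. Its width at time $r$ is $\ell_r=v_r-u_r+1$, and its final interval is $h(\omega)=[u_t,v_t]$. It is *alive* if $\ell_r\ge1$ for all $r$.

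For $z>1$, let $\mathbb P_z$ make all increments independent, with $u$ increasing with probability $1/(1+z)$ and $v$ with probability $z/(1+z)$. Put $\Lambda_z=a^4(1+z)^4/z^2$, which equals $\lambda_s$ when $z=q^{1-s}$. Every path satisfies

$$
a^{2t}z^{\ell_t}=z\Lambda_z^{t/2}\,\mathbb P_z(\omega).\tag{S1}
$$

For $h=[u,v]$ and $h'=[u',v']$, put $\Delta(h,h')=|u-u'|+|v-v'|$. If the intervals overlap, then

$$
2|h\cap h'|=|h|+|h'|-\Delta,\qquad 2|h\cup h'|=|h|+|h'|+\Delta.\tag{S2}
$$

**Lemma 4.** *The coefficient $\tau_h$ in Eq. (5) is $a^{2t}$ times the number of alive paths ending at $h$. Moreover,*

$$
\sum_h\tau_h\le\lambda_1^{t/2},\qquad\sum_h\tau_h^2=(D^2-1)\mu_t.\tag{S3}
$$

*For fixed $z>1$ and $0\le y<1$, with $0^0=1$,*

$$
Z_t(z,y):=\sum_{h,h'}\tau_h\tau_{h'}z^{|h|+|h'|}y^{\Delta(h,h')}\sim(z-z^{-1})^2\Big(\frac{1+y}{1-y}\Big)^2\frac{(1+z)^2}{4\pi z}\,\frac{\Lambda_z^t}t.\tag{S4}
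$$

*Proof.* We use the usual exchange of tails [21]. A path ending at $[u,v]$, with $u\le v$, fails to be alive exactly when the walks $u_r$ and $v_r+1$ meet. Exchanging their tails at the first meeting gives a walk from $0$ to $v+1$ and a walk from $1$ to $u$. Every such pair meets, so this is a bijection. The failed paths therefore number $\binom t{v+1}\binom t{u-1}$.

There are $4^t$ paths in total, which gives the first part of Eq. (S3). For the second, take two alive paths with the same endpoint, and continue the first by $(u'_{t-r}+r,\ v'_{t-r}+r)_{r=0}^t$. This is a bijection onto the alive paths of $2t$ steps ending at $[t,t]$. Their number is

$$
\binom{2t}t^2-\binom{2t}{t-1}\binom{2t}{t+1}=\frac{2t+1}{(t+1)^2}\binom{2t}t^2.
$$

For Eq. (S4), use Eq. (S1) to write

$$
\tau_{[u,v]}z^{v-u+1}=z\Lambda_z^{t/2}\,\mathbb P_z(u_t=u)\,\mathbb P_z(v_t=v)\,R_{uv},\qquad R_{uv}=1-\frac{u(t-v)}{(t-u+1)(v+1)}.
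$$

Set $R_{uv}=0$ for $u>v$, so that $0\le R_{uv}\le1$. If $u$ and $v$ are within $t^{2/3}$ of their means, then $R_{uv}=1-z^{-2}+o(1)$ uniformly. By Hoeffding's inequality, the complementary event has probability $o(1/t)$. For two independent paths, $u_t-u'_t$ and $v_t-v_t'$ are independent and have the same law. Hence

$$
Z_t(z,y)=z^2\Lambda_z^t\Big[\big((1-z^{-2})^2+o(1)\big)\big(\mathbb E\,y^{|v_t-v_t'|}\big)^2+o(1/t)\Big].
$$

The difference $v_t-v'_t$ is an aperiodic symmetric walk with variance $2tz/(1+z)^2$. The local central limit theorem gives

$$
\mathbb P(v_t-v_t'=j)\sim\frac{1+z}{\sqrt{4\pi zt}}
$$

for each fixed $j$. By Cauchy–Schwarz, this probability is largest at $j=0$. Dominated convergence and $\sum_jy^{|j|}=(1+y)/(1-y)$ now give Eq. (S4). $\square$

## II. Proof of Proposition 1

### A. Case (1): An arbitrary layout

Expand $\tilde B_{x,i}=\sum_Pb_PP$ with real coefficients. Averaging the block that contains $\theta_i$ gives $\mathbb E\,b_P=0$, and hence $\mathbb E\,k_i=0$. Applying Lemma 1 to the layers $d,d-1,\dots,1$ gives

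$$
\mathcal M:=\mathbb E[\tilde B_{x,i}\otimes\tilde B_{x,i}]=\sum_Pw_i(P)\,P\otimes P,\qquad\text{that is,}\qquad\mathbb E[b_Pb_Q]=\delta_{PQ}w_i(P).\tag{S5}
$$

Here $w_i$ is the final law of a Markov chain started at $B_i$. In each layer, every block on which the string is nontrivial receives an independent uniform non-identity string.

We have $k_i=\sum_{P,Q}b_Pb'_Qg(P,Q)$, where $b'$ is an independent copy of $b$. Squaring and using Eq. (S5) proves the equality in Eq. (4). The first inequality follows from $g(P,P)=1$.

For the second, fix a qubit $j$ in the block of $\theta_i$. With probability $(3/(D^2-1))^t$, the support equals $\{j\}$ after each of the layers $d,\dots,2$. Therefore

$$
w_i(P)\ge\frac1{D^2-1}\Big(\frac3{D^2-1}\Big)^t\tag{S6}
$$

for each of the $D^2-1$ non-identity strings on the first-layer block containing $j$. This completes Eq. (4).

Now let $\theta_i$ and $\theta_j$ lie in different blocks, with $\theta_i$ at least as deep as $\theta_j$. Then $k_j$ does not depend on the block of $\theta_i$, and averaging over that block gives $\mathbb E[k_ik_j]=0$. Within one block, Lemma 2 and Cauchy–Schwarz give $0\le\mathbb E[k_ik_j]\le\sigma_i\sigma_j$. Summing over $i,j$ proves the bounds on $\mathrm{Var}[k]$.

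### B. Case (2): The ALA

Give the block of $\theta_i$ the label $0$. Label the other blocks modulo $\kappa$ so that block $u$ overlaps blocks $u$ and $u+1$ of the preceding layer. Averaging layer $d$ gives $c\,T_{[0,0]}$.

An arc $[u,v]$ of width between $1$ and $\kappa-1$ cuts exactly two blocks of the preceding layer in half. By Lemma 1 and the identity $a^2(D+2+D^{-1})=1$, averaging that layer maps

$$
T_{[u,v]}\longmapsto a^2\sum_{\epsilon,\epsilon'\in\{0,1\}}T_{[u+\epsilon,\,v+\epsilon']}.
$$

An empty arc contributes zero, and $T_{\rm ring}$ is invariant. Call a path *proper* if $1\le\ell_r\le\kappa-1$ for all $r$. At every depth we obtain

$$
\mathcal M=c\,a^{2t}\sum_{\omega\ \rm proper}T_{h(\omega)}+c\,\tau_*T_{\rm ring}=:c\sum_h\hat\tau_hT_h,\qquad\tau_*\ge0.\tag{S7}
$$

If $d\le\kappa$, the width can reach $\kappa$ only at the last step. In that case $\hat\tau_h=\tau_h$ by Lemma 4.

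Equations (4) and (S7) give, for all $d$,

$$
\sigma_i^2=c^2\sum_{h,h'}\hat\tau_h\hat\tau_{h'}G(h,h'),\qquad G(h,h'):=D^{-|h|-|h'|}\sum_{P\in\mathcal P_h^*,\,Q\in\mathcal P_{h'}^*}g(P,Q)^2\ge0.\tag{S8}
$$

To evaluate $G$, put $\beta_{PQ}=\mathrm{Tr}[\rho_0PQ]$, so that $g(P,Q)^2=\frac12(|\beta_{PQ}|^2+\mathrm{Re}\,\beta_{PQ}^2)$. First sum over $P\in\mathcal P_h$ and $Q\in\mathcal P_{h'}$, including the identities. Up to a phase, each string on $h\cup h'$ occurs $D^{2|h\cap h'|}$ times as $PQ$. Thus

$$
D^{-|h|-|h'|}\sum_{P,Q}|\beta_{PQ}|^2=D^{|h\cap h'|}\Pi(h\cup h'),
$$

$$
D^{-|h|-|h'|}\sum_{P,Q}\beta_{PQ}^2=\mathrm{Tr}[\rho_0^{\otimes2}\mathbb S_h\mathbb S_{h'}]=\Pi(h\triangle h').
$$

Removing the terms with $P=I$ or $Q=I$ gives Eq. (6). $\square$

The same calculation yields two bounds that we use below:

$$
G(h,h')\le D^{|h\cap h'|}\Pi(h\cup h'),\qquad G(h,h')\le\tfrac12\big(D^{|h\cap h'|}+1\big).\tag{S9}
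$$

## III. Proof of Theorem 1

### A. Case (1): Product states

All purities equal one, so

$$
G(h,h')=\tfrac12\big(D^{|h\cap h'|}-1\big)+\big(1-D^{-|h|}\big)\big(1-D^{-|h'|}\big).\tag{S10}
$$

**The explicit bound.** Put $\varphi(\ell)=q^\ell-q^{-\ell}$. Then $\varphi(0)=0$ and

$$
a^2\big[\varphi(\ell-1)+2\varphi(\ell)+\varphi(\ell+1)\big]=\lambda_0^{1/2}\varphi(\ell).
$$

The ring term keeps its weight at each step, and $\lambda_0<1$. By induction on the layers,

$$
\sum_h\hat\tau_h\varphi(|h|)\ge(q-q^{-1})\lambda_0^{t/2}.
$$

Every arc in this sum is the image of a subinterval of $[0,t]$, so there are at most $d(d+1)/2$ of them. Also, $G(h,h)\ge\frac12\varphi(|h|)^2$. Keeping the diagonal of Eq. (S8) and applying Cauchy–Schwarz gives

$$
\sigma_i^2\ge\frac{c^2(q-q^{-1})^2\lambda_0^t}{d(d+1)},
$$

which is Eq. (7).

On an open chain, where the even layers omit the block joining the two ends, an endpoint that reaches the boundary stays there. A single moving endpoint changes the width by $\pm\frac12$, each with weight $a$. This multiplies $\varphi$ by $\lambda_0^{1/4}\ge\lambda_0^{1/2}$, so the same argument applies.

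**Separating the global term.** Write $[w,w']=\sum_{P,Q}w(P)w'(Q)g(P,Q)^2$. By Eq. (S7),

$$
w_i=w^\circ+(1-\chi)w_H.
$$

Here $w^\circ$ is the contribution of the proper paths, $\chi\in[0,1]$ is its total mass, and $w_H$ is uniform on all non-identity strings. Equation (S10) gives $[w_H,w_H]=\sigma_H^2$.

For every $P$ we have $\sum_Qg(P,Q)^2\le\sum_Q|\beta_{PQ}|^2=2^n$. Hence $[w^\circ,w_H]\le2\chi2^{-n}$ and $\sigma_H^2\le2\cdot2^{-n}$. It follows that

$$
\big|\sigma_i^2-[w^\circ,w^\circ]-\sigma_H^2\big|=\big|2(1-\chi)[w^\circ,w_H]-\chi(2-\chi)\sigma_H^2\big|\le4\chi2^{-n}.\tag{S11}
$$

Let $\mathbb E_q$ average over one or two independent paths with law $\mathbb P_q$. Equation (S1) and $2^{n/2}=q^\kappa$ give

$$
[w^\circ,w^\circ]=c^2q^2\lambda_0^t\,\mathbb E_q\big[q^{-|h|-|h'|}G(h,h');\ \text{both proper}\big],\tag{S12}
$$

$$
\chi2^{-n}\le cq\,\lambda_0^{t/2}2^{-n/2}\,\mathbb E_q\big[q^{|h|-\kappa};\ \text{proper}\big].\tag{S13}
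$$

Both integrands lie in $[0,1]$, the first by Eq. (S9).

Under $\mathbb P_q$, the width has drift $\alpha_0=(q-1)/(q+1)=\tanh(\frac12\ln q)$. Define $\alpha_*$ by $\lambda_0=D^{-\alpha_*}$. Then

$$
\alpha_*=\frac2{\ln q}\int_{\frac12\ln q}^{\ln q}\tanh y\,dy>\alpha_0.
$$

This strict inequality ensures that the global term takes over before the dominant intervals wrap around the ring. Fix $\delta=\frac15\min(\alpha_0,\alpha_*-\alpha_0)$. All constants below depend only on $q$.

**Small rings: $\kappa\le(\alpha_0+4\delta)t$.** Here $\lambda_0^t\le D^{-\delta t}2^{-n}$. Hence the quantities in Eqs. (S12) and (S13), as well as $A_q\lambda_0^t/t$, are all at most $e^{-\Omega(t)}2^{-n}$. Since $\sigma_H^2\ge2^{-n-1}$, Eq. (8) follows from Eq. (S11).

**Large rings: $\kappa>(\alpha_0+4\delta)t$.** Call a path *typical* if $u_r$ and $v_r$ stay within $\delta t$ of their means for all $r\le t$. By Hoeffding's inequality and a union bound, a path is atypical with probability at most $4te^{-2\delta^2t}$. For $t\ge1/\delta$, the following statements hold.

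- A typical path has width at most $(\alpha_0+2\delta)t+1\le\kappa-\delta t$ throughout. It is therefore proper exactly when it is alive.
- Its final width is at least $(\alpha_0-2\delta)t$.
- Two typical final intervals overlap, and their union has fewer than $\kappa$ blocks. Thus Eq. (S2) remains valid on the ring.

For typical pairs, Eq. (S10) gives

$$
q^{-|h|-|h'|}G(h,h')=\tfrac12q^{-\Delta(h,h')}+O(e^{-\Omega(t)}).
$$

The atypical pairs contribute $O(e^{-\Omega(t)})$ to the expectation in Eq. (S12), and likewise to the corresponding expectation for $Z_t$. By Eq. (S4),

$$
[w^\circ,w^\circ]=\frac{c^2}2Z_t(q,q^{-1})+O(\lambda_0^te^{-\Omega(t)})=(1+o(1))A_q\frac{\lambda_0^t}t.
$$

The first property of typical paths also shows that the expectation in Eq. (S13) is at most $e^{-\Omega(t)}$. Hence $\chi2^{-n}\le e^{-\Omega(t)}(\lambda_0^t+2^{-n})$, and Eq. (S11) again gives Eq. (8).

### B. Case (2): Arbitrary states

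For $\rho_{\rm mix}$ we have $g(P,Q)=\delta_{PQ}$, so the first inequality in Eq. (4) is an equality. This proves the lower bound in Eq. (9).

For nonempty $h$ and $h'$, the right-hand side of Eq. (S10) is at least $(1-D^{-1})^2\cdot\frac12(D^{|h\cap h'|}+1)$. Comparing this with Eq. (S9), term by term in Eq. (S8), proves the upper bound.

Now let $d\le\kappa$ and $\rho_0=\rho_{\rm mix}$. Then

$$
G(h,h')=D^{-|h|-|h'|}\big(D^{2|h\cap h'|}-1\big).
$$

The diagonal entries are at least $1-D^{-2}$, so Eq. (S3) gives $\sigma_i^2\ge\mu_t$. The entries vanish for disjoint intervals and are at most $D^{-\Delta(h,h')}$ otherwise. Each row sum is therefore at most $((D+1)/(D-1))^2$. Using $2\tau_h\tau_{h'}\le\tau_h^2+\tau_{h'}^2$ and $D\ge4$, we obtain

$$
\sigma_i^2\le\frac{D^2(D+1)}{(D-1)^3}\,\mu_t\le\frac{80}{27}\,\mu_t<3\mu_t.
$$

The asymptotic form in Eq. (10) follows from Stirling's formula.

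### C. Case (3): States with a given entropy density

Put $z=q^{1-s}>1$. Equation (6) gives

$$
G(h,h)\ge\big(\tfrac12-2D^{-2}\big)D^{|h|}\Pi(h)\ge\frac3{8K}z^{2|h|}.
$$

For overlapping intervals, Eqs. (S2) and (S9) give $G(h,h')\le Kz^{|h|+|h'|}q^{-(1+s)\Delta(h,h')}$. For disjoint intervals, $G\le1$. Together with Eq. (S3), these bounds yield

$$
\frac{3c^2}{8K}Z_t(z,0)\le\sigma_i^2\le c^2K\,Z_t(z,q^{-1-s})+c^2\lambda_1^t.
$$

Each $Z_t$ is positive and $\lambda_1<\lambda_s$, so Eq. (S4) proves the claim. $\square$

## IV. Proof of Theorem 2

Fix a parameter $\theta_i$ in layer $d$, and let $b(x,\theta)$ be the vector of Pauli coefficients of $\tilde B_{x,i}$. Let $\mathsf W=\mathrm{diag}(w_i)$, with $w_i$ as in Setting I. Both cases rest on the following comparison. In its proof, a mismatch between $x$ and $x'$ damps Pauli paths, much as depolarizing noise does in Ref. [22].

**Lemma 5.** *In Setting II, $\ \mathbb E_\theta\,\mathrm{Cov}_x\,b(x,\theta)\succeq(1-\eta_d)\mathsf W$.*

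*Proof.* The case $d=1$ is trivial, so let $d\ge2$. Conjugation by $E_l(x)$ preserves the span of the $3^{|S|}$ strings with support exactly $S$. It acts there as an orthogonal matrix $O_{S,l}(x)$, which is a tensor product of Bloch rotations. A single-qubit unitary $e$ has a Bloch rotation of trace $|\mathrm{Tr}\,e|^2-1$. Therefore

$$
3^{-|S|}\,\mathrm{tr}\big[O_{S,l}(x)O_{S,l}(x')^{\mathsf T}\big]=\prod_{j\in S}f_{j,l}(x,x').\tag{S14}
$$

Let $S_l$ be the support of the Markov chain of Sec. II.A after layer $l$, and let $\pi$ be the law of $\mathbf S=(S_d,\dots,S_1)$. Every $S_l$ is nonempty. The transitions depend only on the support, and the string is uniform given its support.

We average $\tilde B_{x,i}\otimes\tilde B_{x',i}$ one trainable layer at a time. After layer $l$, it is a linear combination of the operators $3^{-|S|}\sum_{\mathrm{supp}P=S}P\otimes P$. The two encodings turn the coefficient matrix of such an operator into $3^{-|S|}O_{S,l}(x)O_{S,l}(x')^{\mathsf T}$. By Lemma 1, the next layer retains only the trace of this matrix and performs one step of the chain. With Eq. (S14), we obtain

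$$
\mathbb E_\theta\big[b(x,\theta)b(x',\theta)^{\mathsf T}\big]=\sum_{\mathbf S}\pi(\mathbf S)\Big(\prod_{l=2}^d\prod_{j\in S_l}f_{j,l}(x,x')\Big)\frac{O_{S_1,1}(x)O_{S_1,1}(x')^{\mathsf T}}{3^{|S_1|}}.\tag{S15}
$$

Each matrix on the right is extended by zero to the other supports. For $x=x'$, the expression equals $\mathsf W$.

For each $\mathbf S$, choose one qubit $j_l\in S_l$ in every layer. Since $|f_{j,l}|\le1$, Hölder's inequality gives

$$
\mathbb E_{x,x'}\prod_{l=2}^d\prod_{j\in S_l}|f_{j,l}|\le\prod_{l=2}^d\big(\mathbb E_{x,x'}|f_{j_l,l}|^{d-1}\big)^{1/(d-1)}\le\eta_d.
$$

Let $y$ be a real vector, and let $y_S$ be its restriction to the strings with support $S$. Orthogonality of the matrices in Eq. (S15) yields

$$
\mathbb E_\theta\big(\mathbb E_x\,y^{\mathsf T}b\big)^2\le\eta_d\sum_{\mathbf S}\pi(\mathbf S)3^{-|S_1|}\|y_{S_1}\|^2=\eta_d\,y^{\mathsf T}\mathsf Wy.
$$

Subtracting this from $\mathbb E_\theta\mathbb E_x(y^{\mathsf T}b)^2=y^{\mathsf T}\mathsf Wy$ proves the lemma. $\square$

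### A. Case (1): Comparison with independent circuits

Let $\Gamma$ be the positive semidefinite matrix with entries $g(P,Q)$. The kernel $k_i$ has the feature map $\Gamma^{1/2}b$. By Lemma 2, Jensen's inequality and Lemma 5,

$$
\begin{aligned}
\mathbb E_\theta\,\mathcal I[k_i]&=\mathbb E_\theta\big\|\Gamma^{1/2}(\mathrm{Cov}_x\,b)\Gamma^{1/2}\big\|_2^2\\
&\ge\big\|\Gamma^{1/2}(\mathbb E_\theta\mathrm{Cov}_x\,b)\Gamma^{1/2}\big\|_2^2\\
&\ge(1-\eta_d)^2\,\mathrm{tr}[\mathsf W\Gamma\mathsf W\Gamma].
\end{aligned}
$$

The last step uses $\mathrm{tr}B^2-\mathrm{tr}A^2=\mathrm{tr}[(B-A)(B+A)]\ge0$ for $B\succeq A\succeq0$. The final trace equals $\sigma_i^2(\rho_0)$ by Eq. (4). Lemma 2 also gives $\mathcal I[k]\ge\sum_i\mathcal I[k_i]$, which completes Eq. (11).

### B. Case (2): The complete kernel

**Choosing independent features.** A second-layer block meets at most $m$ first-layer blocks, each of which meets at most $m$ second-layer blocks. A greedy choice therefore gives $M\ge\kappa/m^2=n/m^3$ second-layer blocks with disjoint light cones. Choose one parameter and one qubit in each of them, and label both by $i=1,\dots,M$.

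Apply Lemma 3 to these qubits. The resulting $\mathcal J$, $P_i$ and $\zeta_i$ do not depend on $\theta$. Define

$$
\xi_i(x)=(\zeta_i,\tilde B_{x,i}\psi)\in[-1,1],\qquad k_*(x,x')=\sum_{i\in\mathcal J}\xi_i(x)\xi_i(x').
$$

**Both kernels dominate $k_*$.** Fix $\theta$. The function $\xi_i$ is one coordinate of the feature map $\tilde B_{x,i}\psi$ of $k_i$. Hence $k-k_*$ is PSD.

For $k_F$, extend the $\zeta_i$ to an orthonormal basis $\{\zeta_\alpha\}$, and define $y_\alpha(x)\in\mathbb R^p$ by

$$
y_{\alpha,j}(x)=\big(\zeta_\alpha,\ (\tilde B_{x,j}-\mathrm{Tr}[\rho_0\tilde B_{x,j}])\psi\big).
$$

Then

$$
F=\sum_\alpha\mathbb E_x\big[y_\alpha y_\alpha^{\mathsf T}\big],\qquad k_F(x,x')=\sum_\alpha y_\alpha(x)^{\mathsf T}F^+y_\alpha(x').
$$

The first identity shows that $y_\alpha(x)$ lies in the range of $F$ almost surely. For a vector $y=Fy'$ in this range, Cauchy–Schwarz and $F_{ii}\le1$ give

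$$
y_i^2\le F_{ii}\,y'^{\mathsf T}Fy'\le y^{\mathsf T}F^+y.
$$

Since $\zeta_i\perp\psi$, we have $y_{i,i}=\xi_i$ for $i\in\mathcal J$. Thus the summand $\alpha=i$ of $k_F$ remains PSD after $\xi_i(x)\xi_i(x')$ is subtracted. It follows that $k_F-k_*$ is PSD. The same argument applies if $F$ is replaced by any positive definite matrix with diagonal entries at most one.

Lemma 2 now gives, for every $\theta$,

$$
\min\{\mathcal I[k],\mathcal I[k_F]\}\ge\mathcal I[k_*]\ge\sum_{i\in\mathcal J}H_i,\qquad H_i=(\mathrm{Var}_x\,\xi_i)^2\in[0,1].\tag{S16}
$$

**Concentration.** The variables $H_i$ depend on disjoint sets of blocks, so they are independent. Apply Lemma 5 to the vector with entries $(\zeta_i,P\psi)$, and use Eq. (S6) with $t=1$. This gives

$$
\mathbb E_\theta\mathrm{Var}_x\,\xi_i\ge(1-\eta_2)\,w_i(P_i)\,(\zeta_i,P_i\psi)^2\ge\frac{3(1-\eta_2)}{4(D^2-1)^2}.
$$

By Jensen's inequality and $|\mathcal J|\ge n/(2m^3)$, the mean $\bar H=\mathbb E_\theta\sum_iH_i$ is at least $2\gamma n$. The Chernoff bound for independent variables in $[0,1]$ yields

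$$
\Pr\Big[\sum_iH_i<\gamma n\Big]\le\Pr\Big[\sum_iH_i<\bar H/2\Big]\le e^{-\bar H/8}\le e^{-\gamma n/4}.
$$

Together with Eq. (S16), this proves Eq. (12). $\square$
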